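\documentclass[prd,onecolumn,a4paper,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\begin{document}

\title{The non-minimal photon--Pomeron coupling at low $x$ in Holographic QCD:\\ complete form and QCD value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amorim, Carcass\'es Quevedo and Costa computed the contribution of one non-minimal photon--Pomeron coupling to $F_2$ and fitted its strength. We find the most general coupling with the same number of derivatives, in any warped background, and obtain all Compton helicity amplitudes in the Regge limit, for arbitrary momentum transfer and virtualities. We then show that in the ultraviolet the strength is calculable. For every spin $J$, a local AdS vertex whose ratio of non-minimal to minimal coupling is $-L^2/[(J+1)^2+1]$ reproduces the free quark loop exactly, for all helicities. In a confining background, unitarity bounds the spin $J$ coupling by the inverse squared mass of the spin $J$ glueball. Finally, a constant coupling in improved holographic QCD makes $F_L/F_T$ negative at asymptotically large $Q^2$. We construct a vertex that has the QCD limit instead and gives identically the same $F_2$, so that it keeps the published chi squared of 1.1.
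\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In holographic QCD, scattering at low Bjorken $x$ proceeds through the exchange of the graviton Regge trajectory \cite{BPST}. Four Regge poles, minimally coupled to a bulk photon, describe the structure function $F_2$ of deep inelastic scattering (DIS) with $\chi^2_{d.o.f}=1.7$ \cite{unity}. Amorim, Carcass\'es Quevedo and Costa lowered this to 1.1 by adding a non-minimal coupling \cite{ACC}. They selected one of several possible vertices, treated forward scattering summed over polarisations, and introduced five new fit parameters. They also observed that the fitted scale resembles the gap between the spin 2 and spin 4 glueballs.

Later fits of $F_L$, of total cross sections and of deeply virtual Compton scattering (DVCS) used the minimal coupling \cite{AC,ACJ,DVCS}, which conserves the photon helicity. The holographic vertex has also been matched to the conformal operator product expansion (OPE) of QCD \cite{NW,Mamo}. The recent matching of \cite{Mamo} concerns the transverse amplitude at leading power, and leaves aside the longitudinal and helicity-flip amplitudes. These are the amplitudes that can detect a non-minimal coupling.

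In this paper we replace the formula of \cite{ACC} by the complete one at the same order in derivatives, for all helicities and momentum transfers, Eqs.~(\ref{M}) and (\ref{hel}). We then compute the ultraviolet value of the coupling from QCD, Eqs.~(\ref{twist2}) and (\ref{value}). Next we derive an inequality between the coupling and the glueball masses, Eq.~(\ref{gap}). Lastly we show that the fitted vertex has an unphysical large $Q^2$ limit, and correct it without changing $F_2$. We perform no new fit.

Several ingredients come from earlier work. In a conformal theory, Cornalba, Costa and Penedones found the two tensor structures of the vertex on the hyperbolic space $H_3$, and computed the quark impact factor at $J=1$ \cite{CCP} (see also \cite{CC}). Our $J=1$ formula is a local rewriting of the transverse spin zero part of that impact factor. The map from two partons to a bulk point is that of light-front holography \cite{BdT,dMK}, and the relation between pairs of boundary points and geodesics is familiar from \cite{Czech}. Conformal positivity bounds, with free fermions at one endpoint, were obtained for $J=2$ in \cite{HM} and extended in spin in \cite{KKPZ,CHP,Meltzer}. The parametric link to the higher spin gap is due to \cite{CEMZ}. To our knowledge, the non-conformal classification, the exact identity for all $J$, the bound by glueball masses and the $F_2$-preserving construction are new.

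%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Holographic computation of the Compton amplitude}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We study $\gamma^*(Q_1)\,p\to\gamma^*(Q_3)\,p$ at leading power in $s$, with boundary metric $-dx^+dx^-+dx_\perp^2$. Both photons have the large momentum $k^+=\sqrt s$. The transverse momentum transfer is $q$, and $t=-q^2$.

\subsection{AdS/QCD}

The string frame background is
\begin{equation}
ds^2=e^{2A(z)}\left(dz^2+\eta_{\mu\nu}dx^\mu dx^\nu\right),\qquad \Phi=\Phi(z)\,,
\end{equation}
and a dot denotes $\partial_z$. The bulk photon $V$ has the quadratic action $-\frac14\int dz\,d^4x\,(w F_{\mu\nu}F^{\mu\nu}+2pF_{z\mu}F_z{}^{\mu})$, with flat contractions and positive functions $p(z)$ and $w(z)$. Its profile $f=f_Q(z)$ obeys
\begin{equation}
\partial_z(p\dot f)=Q^2wf\,,\qquad f(0)=1\,.
\label{f}
\end{equation}
At two derivatives $p=w=e^{A-\Phi}$. The term $\beta_0R_{abcd}F^{ab}F^{cd}$ of \cite{ACC} multiplies $p$ by $1-2\beta_0e^{-2A}\ddot A$ and $w$ by $1-2\beta_0e^{-2A}\dot A^2$.

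We use the gauge $V^+=0$, in which the independent components form a three-vector $v=(V_\perp,V_z)$. Omitting plane waves,
\begin{equation}
v_\pm=\left(f\,e_\pm,\,0\right),\qquad v_0=\big(0,\,i\dot f/Q\big),\qquad e_\pm=(1,\pm i)/\sqrt2\,.
\label{v}
\end{equation}
The longitudinal mode is obtained from the usual one, with polarisation $(k^+/Q,\,Q/k^+,\,0)$, by subtracting the gradient of $fe^{ik\cdot x}/(iQ)$. It has $V^-=2Qf/k^+$.

As in \cite{unity,ACC}, the leading power of $s$ comes from the transverse traceless modes of the field of even spin $J$,
\begin{equation}
h_{\mu_1\dots\mu_J}=\epsilon_{\mu_1}\cdots\epsilon_{\mu_J}\,h\,,\qquad h=e^{(J-1)A}\chi\,,\qquad \chi=e^{\Phi-A/2}\psi(z)\,e^{iq\cdot x}\,.
\end{equation}
Here $\epsilon$ is null, with $\epsilon\cdot k\propto k^+$, and $-\ddot\psi+U_J\psi=t\psi$. In this section the potential $U_J(z)$ is arbitrary.

\subsection{Non-minimal couplings}

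The minimal vertex has $J$ derivatives and the vertex of \cite{ACC} has $J+2$. Consider any local, covariant, gauge invariant and parity even vertex $VVh$ with at most $J+2$ derivatives. We count derivatives of the background as well, and allow coefficients that depend on the dilaton. We claim that on the above modes, and up to terms with more derivatives, every such vertex equals
\begin{equation}
(k^+)^J\int dz\,d^2x_\perp\;W\,v_3^{*a}M_{ab}\,v_1^b\,,\qquad W=e^{(2-J)A-\Phi}\,,
\label{vertex}
\end{equation}
where
\begin{equation}
M_{ab}=\kappa\,\chi\,\delta_{ab}+\beta\,\nabla_a\nabla_b\chi+c_1\dot\chi\,\delta_{ab}+c_2\,(\hat z_a\partial_b+\hat z_b\partial_a)\chi+c_3\,\hat z_a\hat z_b\,\chi\,.
\label{M}
\end{equation}
The five couplings are functions of $z$ and $J$, and $\hat z$ is the unit radial vector. The Hessian is that of the transverse metric $e^{2A}(dz^2+dx_\perp^2)$, in an orthonormal frame.

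To prove this, expand all covariant derivatives and curvatures in terms of partial derivatives, the flat five-dimensional metric and $\hat z$. Each derivative of a background function comes with one $\hat z$. The vector $\epsilon$ is orthogonal to itself, to $\hat z$, to $V$ and to the momentum of $h$. Each of its $J$ copies must therefore be contracted with a derivative of a photon. This produces $(k^+)^J$ and leaves at most two derivatives.

With no derivative left we obtain the minimal term $V_1\cdot V_3\,h$. With one left there is an odd number of indices, so no scalar can be formed. With two left we may integrate by parts and use the Maxwell equations, which in our gauge are
\begin{equation}
\partial\cdot V=-PV_z\,,\qquad \Box V_a=-P\,\partial_zV_a-\dot P\,\hat z_aV_z\,,\qquad P=\dot A-\dot\Phi\,.
\end{equation}
They trade derivatives of $V$ for derivatives of the background, and so move a term down the following list.

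(i) \emph{No background derivative.} If the photon indices are contracted with each other, so are the two derivatives. Integration by parts expresses the term through $\Box V_1$, $\Box V_3$ and $\Box h$, leaving $V_1\cdot V_3\,\Box h$. Otherwise each photon index is contracted with a derivative, which can be moved onto that same photon or onto $h$. This leaves $V_1^aV_3^b\partial_a\partial_bh$.

(ii) \emph{One background derivative.} The terms are $V_1\cdot V_3\,h$ with one $\partial_z$, and $V_{1z}V_3^b\,h$ with one $\partial_b$. Since $J$ is even, the vertex is symmetric in the photons. In the first term the derivatives of the photons thus add up to a total derivative. In the second, $\partial_b$ either gives $\partial\cdot V_3$ or can be moved onto $h$. We are left with $V_1\cdot V_3\,\dot h$ and $(V_{1z}V_3^b+V_{3z}V_1^b)\,\partial_bh$.

(iii) \emph{Two background derivatives.} The terms are $V_1\cdot V_3\,h$ and $V_{1z}V_{3z}\,h$.

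Because $V^+=0$ and $h$ carries no plus momentum, all these contractions involve only $v$. The equation for $\psi$ expresses $\Box h$ through $\chi$ and $\dot\chi$. Finally, $\partial_a\partial_bh$ differs from a multiple of $\nabla_a\nabla_b\chi$ by terms of types (ii) and (iii). This proves (\ref{M}).

Conversely, wherever $\dot\Phi\neq0$ all five structures occur. They are generated by contracting the free indices of $F^{c_1a}\nabla^{c_2}\cdots\nabla^{c_{J-1}}F^{c_Jb}$ with $g_{ab}$, $\nabla_a\nabla_b$, $g_{ab}\,\partial\Phi\cdot\nabla$, $\partial_a\Phi\nabla_b$ or $\partial_a\Phi\,\partial_b\Phi$ acting on $h_{c_1\dots c_J}$. In AdS with constant dilaton, symmetry leaves only constant $\kappa$ and $\beta$.

\subsection{Regge theory}

The components of the Hessian are
\begin{equation}
e^{2A}\nabla_i\nabla_j\chi=\dot A\dot\chi\,\delta_{ij}-q_iq_j\chi\,,\qquad
e^{2A}\nabla_z\nabla_i\chi=iq_i(\dot\chi-\dot A\chi)\,,\qquad
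e^{2A}\nabla_z\nabla_z\chi=\ddot\chi-\dot A\dot\chi\,.
\end{equation}
Hence $M_{ij}=M_T\delta_{ij}-(q_iq_j-\frac12q^2\delta_{ij})M_2$, $M_{zi}=iq_iM_1$ and $M_{zz}=M_L$, with
\begin{equation}
\begin{aligned}
M_T&=\kappa\chi+c_1\dot\chi+\beta e^{-2A}\big(\dot A\dot\chi-\tfrac12q^2\chi\big)\,,&
M_1&=\beta e^{-2A}(\dot\chi-\dot A\chi)+c_2\chi\,,\\
M_L&=(\kappa+c_3)\chi+(c_1+2c_2)\dot\chi+\beta e^{-2A}(\ddot\chi-\dot A\dot\chi)\,,\quad&
M_2&=\beta e^{-2A}\chi\,.
\end{aligned}
\label{kernels}
\end{equation}
The propagator and the proton vertex do not involve the photons. The Sommerfeld--Watson transform therefore goes through as in \cite{unity,ACC}, under the same assumption of analyticity in $J$. It gives
\begin{equation}
{\cal A}_{\lambda_1\lambda_3}=\sum_nG_n(t)\,s^{j_n(t)}\int dz\,W\,I_{\lambda_1\lambda_3}\,,
\end{equation}
where the integrand is evaluated at $J=j_n(t)$ and $\psi=\psi_n$. The factor $G_n$ contains the signature factor and the proton overlap, and does not depend on helicities or virtualities. Taking $q$ along the first axis and inserting (\ref{v}),
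\begin{equation}
\begin{aligned}
I_{++}&=M_T\,f_1f_3\,,&
I_{00}&=M_L\,\frac{\dot f_1\dot f_3}{Q_1Q_3}\,,&
I_{+-}&=-\frac{q^2}{2}M_2\,f_1f_3\,,\\
I_{0+}&=-\frac{q}{\sqrt2}M_1\frac{\dot f_1f_3}{Q_1}\,,\qquad&
I_{+0}&=\frac{q}{\sqrt2}M_1\frac{f_1\dot f_3}{Q_3}\,.\qquad&&
\end{aligned}
\label{hel}
\end{equation}
The remaining amplitudes follow from $+\leftrightarrow-$. The double helicity flip depends on $\beta$ and on none of the other four couplings.

\subsection{Structure functions}

Setting $q=0$ and $Q_1=Q_3=Q$, and absorbing ${\rm Im}\,G_n(0)$ and constants in the couplings, we have $F_2=F_T+F_L$ with
\begin{equation}
F_T=\sum_nx^{1-j_n}Q^{2j_n}\!\int dz\,WM_T\,f^2\,,\qquad
F_L=\sum_nx^{1-j_n}Q^{2j_n}\!\int dz\,WM_L\,\frac{\dot f^2}{Q^2}\,.
\label{FTL}
\end{equation}
The vertex of \cite{ACC} is the special case
\begin{equation}
\beta=\beta_J\,,\qquad \kappa=\kappa_J+\beta_Je^{-2A}\dot A^2\,,\qquad c_3=\beta_Je^{-2A}(\ddot A-\dot A^2)\,,\qquad c_1=c_2=0\,,
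\label{ACCvertex}
\end{equation}
with constant $\kappa_J$ and $\beta_J$. At $q=0$ its kernels are
\begin{equation}
M_T=\kappa_J\chi+\beta_Je^{-2A}(\dot A\dot\chi+\dot A^2\chi)\,,\qquad
M_L=\kappa_J\chi+\beta_Je^{-2A}(\ddot\chi-\dot A\dot\chi+\ddot A\chi)\,.
\label{ACCkernels}
\end{equation}
Written in terms of $\psi$, these reproduce the operators $\tilde{\cal D}_\perp$ and $\tilde{\cal D}_\parallel$ of \cite{ACC}. The ratio $\beta_J/\kappa_J$ at $J=j_n$ is their fitted ratio $\tilde g_n/g_n$.

We will need the large $Q$ limit of (\ref{FTL}). In an asymptotically AdS background $f\to QzK_1(Qz)$ and $\dot f/Q\to-QzK_0(Qz)$, and the integrals are dominated by $z\sim1/Q$. Suppose that $WM_T$ and $WM_L$ behave there as $z^{2\gamma-1}$ times slowly varying functions. Using
$\int_0^\infty dy\,y^{2\gamma+1}K_\nu^2\propto\Gamma(\gamma+1+\nu)\Gamma(\gamma+1-\nu)$, with a coefficient independent of $\nu$, a single pole gives
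\begin{equation}
R\equiv\frac{F_L}{F_T}\simeq\frac{\gamma}{\gamma+1}\,\frac{M_L}{M_T}\bigg|_{z\sim1/Q}\,.
\label{R}
\end{equation}
Twist two means $\chi\sim z^{J+1}$ and $\gamma=J$. The minimal coupling then gives $R\to J/(J+1)$, whereas QCD requires the Callan--Gross relation $R\to0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The coupling from QCD}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

At large $Q$ and leading order in $\alpha_s$, the OPE of two currents contains only quark operators. The Pomeron enters through their matrix elements. The ultraviolet vertex is therefore fixed by the free correlator of two currents and a twist two quark operator. We now bring this correlator to the form (\ref{vertex}). In this section $A=-\log z$, $\Phi=0$ and $W=z^{J-2}$, in units where the AdS radius is $L=1$.

\subsection{Photon wave function}

Let a massless quark carry momentum fraction $u=1-\bar u$, relative transverse momentum $l$ and helicity $\eta/2$, with $\eta=\pm1$. In our gauge the standard light-front wave function of the photon \cite{LB,NZ} is
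\begin{equation}
\Psi_\eta\propto\frac{(\bar u-u)\,e\cdot l+i\eta\;e\times l-2u\bar u\,Q\,\delta_{\lambda0}}{l^2+u\bar uQ^2}\,,
\end{equation}
where $e=e_\lambda$ for $\lambda=\pm$, and $e=0$ for the longitudinal photon. Denote the transverse positions of the quark and antiquark by $y$ and $\bar y$, and define \cite{BdT}
\begin{equation}
r=y-\bar y\,,\qquad X=uy+\bar u\bar y\,,\qquad z=\sqrt{u\bar u}\,|r|\,.
\end{equation}
Under the Fourier transform from $l$ to $r$, the inverse denominator becomes $K_0(Qz)/2\pi$. A factor of $l$ replaces $K_0$ by $i\sqrt{u\bar u}\,Q\,\hat r\,K_1$. Comparing with (\ref{v}), all three polarisations combine into
\begin{equation}
\Psi_\eta\propto\frac{\sqrt{u\bar u}}{z}\;v\cdot m_\eta\,,\qquad
m_\eta=\big((\bar u-u)\,\hat r+i\eta\,\hat\theta\,,\;-2\sqrt{u\bar u}\,\big)\,,
\end{equation}
where $(\hat r,\hat\theta)$ is the polar basis of the $r$ plane, and $\eta$ is oriented accordingly. The real and imaginary parts of $m_\eta$ are orthonormal. Therefore
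\begin{equation}
\sum_\eta m_{\eta a}^*\,m_{\eta b}=2(\delta_{ab}-\tau_a\tau_b)\,,\qquad \tau=\big(2\sqrt{u\bar u}\;\hat r\,,\;\bar u-u\big)\,.
\end{equation}
The unit vector $\tau$ covers the sphere with measure $d\Omega=2\,du\,d\theta$, and $d^2r=z\,dz\,d\theta/(u\bar u)$. For any probe ${\cal N}(u,y,\bar y)$ that preserves helicities and positions, it follows that
\begin{equation}
\int d^2X\,du\,d^2r\sum_\eta\Psi_{3\eta}^*\,{\cal N}\,\Psi_{1\eta}\;\propto\;
\int d^2X\,\frac{dz}{z}\;v_3^{*a}v_1^b\int d\Omega\,(\delta_{ab}-\tau_a\tau_b)\,{\cal N}\,.
\label{overlap}
\end{equation}

These variables have a simple meaning on $H_3$. Let $K=z/(z^2+|X-y|^2)$. From $X-y=-\bar ur$ we get $z^2+|X-y|^2=\bar ur^2$, and then
\begin{equation}
u=zK\,,\qquad \tau_a=\nabla_a\log K\,,\qquad d\Omega=4K^2d^2y\quad\text{at fixed }(z,X)\,.
\label{geom}
\end{equation}
Thus $(z,X)$ lies on the geodesic from $\bar y$ to $y$, and $\tau$ is its tangent.

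\subsection{Twist two operators}

Couple the quark operator $\bar\psi_q\gamma^+(i\partial^+)^{J-1}\psi_q$ to a source $\varphi(y)$ with no plus momentum. Such a source cannot create pairs. The correlator with two currents is then $(k^+)^J$ times the overlap (\ref{overlap}), with
\begin{equation}
{\cal N}=u^{J-1}\varphi(y)+\bar u^{J-1}\varphi(\bar y)\,.
\end{equation}
The two terms are equal after integration, by $\tau\to-\tau$. Using (\ref{geom}) we obtain exactly (\ref{vertex}), with the correct weight $W=z^{J-2}$ and
\begin{equation}
M_{ab}\propto\int d^2y\;\varphi(y)\,K^{J+1}\,(\delta_{ab}-\tau_a\tau_b)\,.
\end{equation}

Now $\nabla_a\nabla_b\log K=-(\delta_{ab}-\tau_a\tau_b)$. This is immediate when $y$ is at infinity, where $K\propto z$, and holds in general by an isometry. Consequently
\begin{equation}
\left[(J+1)^2\delta_{ab}-\nabla_a\nabla_b\right]K^{J+1}=(J+1)(J+2)\,(\delta_{ab}-\tau_a\tau_b)\,K^{J+1}\,.
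\end{equation}
The differential operator can be taken out of the integral, and we find
\begin{equation}
M_{ab}\propto\left[(J+1)^2\delta_{ab}-\nabla_a\nabla_b\right]\chi\,,\qquad \chi=\int d^2y\;K^{J+1}\varphi(y)\,.
\label{twist2}
\end{equation}
This $\chi$ is the bulk spin $J$ field of dimension $J+2$ sourced by $\varphi$. For a plane wave it is proportional to $zK_J(qz)e^{iq\cdot X}$.

The quark loop is thus equal, up to normalisation, to a Witten diagram with a local vertex of the form (\ref{M}). The equality holds for the integrands at each $z$, and for all helicities, virtualities and $q$. It fixes $\beta/\kappa$ uniquely, because ${\cal A}_{+-}$ isolates $\beta$. Restoring $L$ and using the normalisation (\ref{ACCvertex}), for which $\kappa=\kappa_J+\beta_J/L^2$,
\begin{equation}
\frac{\beta_J}{\kappa_J}=-\frac{L^2}{(J+1)^2+1}\,.
\label{value}
\end{equation}
This is our main result. It determines the ultraviolet limit of the ratios $\tilde g_n/g_n$ in terms of the intercepts $J=j_n$.

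There are three simple checks, all at $q=0$. For $\chi=z^\alpha$, the operator in (\ref{twist2}) gives $M_T=[(J+1)^2+\alpha]\chi$ and $M_L=[(J+1)^2-\alpha^2]\chi$.
\begin{itemize}
\item The normalisable mode, $\alpha=J+1$, has $M_L=0$. This is the Callan--Gross relation.
\item The source mode, $\alpha=1-J$, has $M_T:M_L=(J^2+J+2):4J$. This is the ratio of $\int du\,u^{J-1}(u^2+\bar u^2)$ to $\int du\,u^{J-1}4u\bar u$, the moments of the splitting function $P_{qg}$ and of the gluon coefficient function of $F_L$.
\item For $J=2$ and $\chi=z^3$, positivity of the kernels (\ref{ACCkernels}) gives the collider window $-\frac1{10}\le\beta_2/\kappa_2\le\frac12$ of \cite{HM}. The value (\ref{value}) is its free fermion endpoint.
\end{itemize}

\subsection{Dipole scattering}

The same method applies at $J=1$ to an eikonal dipole amplitude ${\cal N}(y,\bar y)$, with any anomalous dimension. Let ${\cal N}$ be the integral of a scalar $S$ on $H_3$ along the geodesic from $\bar y$ to $y$. This class contains the BFKL eigenfunctions of zero conformal spin, for which $S$ is a power $K^{2\gamma}$ with $0<{\rm Re}\,\gamma<1$. In polar coordinates around $(z,X)$, with geodesic distance $\rho$, the angular integral in (\ref{overlap}) becomes
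\begin{equation}
M_{ab}=\int_{H_3}d^3Y\;S(Y)\,\frac{2(\delta_{ab}-\tau_a\tau_b)}{\sinh^2\rho}\,.
\end{equation}
The Legendre function $g=\cosh\rho\,\log\coth(\rho/2)-1$ satisfies
\begin{equation}
g''+g'\coth\rho=2g\,,\qquad g''-g'\coth\rho=2/\sinh^2\rho\,.
\end{equation}
Its Hessian is $g''\tau_a\tau_b+g'\coth\rho\,(\delta_{ab}-\tau_a\tau_b)$. By the first equation, $[(4-\nabla^2)\delta_{ab}-\nabla_a\nabla_b]\,g$ has no component along $\tau$. By the second, its other two eigenvalues are $2/\sinh^2\rho$. The singularity of $g$ is only logarithmic, so no delta function arises. Therefore
\begin{equation}
M_{ab}=\left[(4-\nabla^2)\,\delta_{ab}-\nabla_a\nabla_b\right]\chi\,,\qquad \chi=\int_{H_3}d^3Y\,g(\rho)\,S(Y)\,.
\label{dipole}
\end{equation}
For $\chi=z^{2\gamma}$, Eq.~(\ref{R}) gives $R=2\gamma(1-\gamma)/[(1+\gamma)(2-\gamma)]$, the known ratio of the leading order impact factors.

A twist two field obeys $\nabla^2\chi=(J^2-1)\chi$. Hence (\ref{twist2}) and (\ref{dipole}) are both cases of one vertex with $J+2$ derivatives,
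\begin{equation}
M_{ab}\propto\left[\big(2J(J+1)-\nabla^2\big)\delta_{ab}-\nabla_a\nabla_b\right]\chi\,.
\label{unified}
\end{equation}
It agrees with the quark loop at twist two for every $J$, and at $J=1$ for every $\gamma$ in the above strip. Elsewhere it is only an interpolation.

\subsection{Helicity flip in DVCS}

For a real outgoing photon $f_3=1$. At large $Q=Q_1$ we may set $\chi=z^{j+1}$, with $j=j_n(t)$. The vertex (\ref{twist2}) then has
\begin{equation}
M_T=(j+1)(j+2)\chi\,,\qquad M_1=-(j+2)z\chi\,,\qquad M_2=-z^2\chi\,.
\label{UVkernels}
\end{equation}
Using $\int_0^\infty dy\,y^{\mu-1}K_\nu=2^{\mu-2}\,\Gamma(\frac{\mu-\nu}2)\Gamma(\frac{\mu+\nu}2)$ in (\ref{hel}), each pole contributes in the ratios
\begin{equation}
\frac{{\cal A}_{0+}}{{\cal A}_{++}}\simeq-\sqrt2\;\frac{j}{j+1}\,\frac qQ\,,\qquad
\frac{{\cal A}_{+-}}{{\cal A}_{++}}\simeq\frac{2j}{j+2}\,\frac{q^2}{Q^2}\,,
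\end{equation}
in the light-cone helicity basis. There is no free parameter. In QCD these are kinematic power corrections, of the kind computed in \cite{BMP} in a different basis. The minimal coupling sets both to zero.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unitarity and glueball masses}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to the general vertex (\ref{M}) in a confining background, where the normalisable photon modes are stable vector mesons. We assume two standard properties of the planar amplitude. First, at fixed $s$ and impact parameter $b$, its absorptive part is a non-negative matrix on the meson states. Second, the absorptive part has no singularities in $t$, so its impact parameter representation converges at imaginary $q$.

Following Martin \cite{Martin}, integrate this matrix over $b$ with the positive weight $e^{mb_1}$. The result is the absorptive part at $q=(-im,0)$, or $t=m^2$, which is therefore non-negative. As $s\to\infty$ the leading trajectory dominates, with $J=j_0(m^2)$, provided the target couples to it. We choose signs so that ${\rm Im}\,G_0>0$ and the nodeless function $\chi$ is positive.

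The meson wave functions are complete in $z$ for each of the three polarisations, and $M_{ab}$ acts on them by multiplication. Hence at every $z$, in the basis $(1,2,z)$,
\begin{equation}
M=\begin{pmatrix}M_T+\frac12m^2M_2&0&mM_1\\[2pt] 0&M_T-\frac12m^2M_2&0\\[2pt] mM_1&0&M_L\end{pmatrix}\geq0\,.
\end{equation}
This is equivalent to
\begin{equation}
M_T\ge\tfrac12m^2|M_2|\,,\qquad M_L\ge0\,,\qquad \big(M_T+\tfrac12m^2M_2\big)M_L\ge m^2M_1^2\,.
\end{equation}
Let $m=m_J$ be the mass of the spin $J$ glueball on the leading trajectory, and let $\kappa_{\rm eff}=M_T/\chi$ be its helicity conserving coupling. The first inequality reads
\begin{equation}
|\beta|\le\frac{2\,e^{2A}}{m_J^2}\;\kappa_{\rm eff}\,.
\label{gap}
\end{equation}
It holds for every $z$, whatever the other couplings and the potential $U_J$. For $J\ge4$ we have $m_J^2>m_4^2-m_2^2$, so the gap between the spin 2 and spin 4 glueballs bounds the coupling, with an explicit coefficient. The warp factor is needed to convert the bulk length in $\beta$ to a four-dimensional scale.

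For the vertex (\ref{ACCvertex}) the wave function can be eliminated altogether. At the minimum $z_*$ of the warp factor $\dot A=0$, and $e^{2A(z_*)}=2\pi\alpha'\sigma$, with $\sigma$ the confining string tension \cite{GKN}. There $M_{22}=\kappa_J\chi$ and $M_{11}=(\kappa_J+\beta_Jm_J^2e^{-2A})\chi$, so that
\begin{equation}
\frac{\beta_J}{\kappa_J}\ge-\frac{2\pi\alpha'\sigma}{m_J^2}\,.
\end{equation}
At the intercept $m=0$, and the argument gives only $M_T\ge0$ and $M_L\ge0$. We do not obtain a bound by the gap at that point.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Improved Holographic QCD and the $F_2$ data}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the background \cite{GKN} used for the fit, the coupling $\lambda=e^\Phi$ vanishes logarithmically at the boundary, and $e^{2A}\simeq\ell^2\lambda^{4/3}/z^2$ for a constant $\ell$. The potential of \cite{unity} is built to give twist two, $U_J\simeq(J^2-\frac14)/z^2$. So $\chi$ is $z^{J+1}$ times a slowly varying function. Likewise $zp$ and $zw$ are slowly varying, with $p/w\to1$, and (\ref{R}) applies with $\gamma=j\equiv j_n$.

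Since $\lambda^{-4/3}$ diverges, any constant $\beta_j\ne0$ dominates (\ref{ACCkernels}) near the boundary:
\begin{equation}
M_T\simeq-j\,C\chi\,,\qquad M_L\simeq(j^2+2j+2)\,C\chi\,,\qquad C=\frac{\beta_j}{\ell^2\lambda^{4/3}}\,.
\label{bad}
\end{equation}
Eq.~(\ref{R}) then gives
\begin{equation}
R\to-\frac{j^2+2j+2}{j+1}<-2\,.
\end{equation}
The best fit of \cite{ACC} has $\tilde g_0\neq0$. One of its two cross sections is therefore negative at sufficiently large $Q$ and small $x$. This is an asymptotic statement, and we have not determined where the sign changes. Eq.~(\ref{value}) shows the cause: $L^2$ is here the running quantity $\ell^2\lambda^{4/3}$, and the coupling must run with it.

The defect can be removed at no cost to the fit. For any function $\xi(z)$, Eq.~(\ref{f}) implies
\begin{equation}
\partial_z\left[\,p\xi f^2-\frac{\xi}{w}\,\frac{(p\dot f)^2}{Q^2}\right]=\partial_z(p\xi)\,f^2-p^2\,\partial_z\!\left(\frac\xi w\right)\frac{\dot f^2}{Q^2}\,,
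\end{equation}
because the terms $2p\xi f\dot f$ cancel. If the bracket vanishes at both ends, the replacement
\begin{equation}
M_T'=M_T+\frac{\partial_z(p\xi)}{W}\,,\qquad M_L'=M_L-\frac{p^2}{W}\,\partial_z\!\left(\frac\xi w\right)
\label{shift}
\end{equation}
leaves $F_2$ unchanged, pole by pole, for all $x$ and $Q^2$.

We can use this to prescribe $M_L'$ on any interval $0<z<z_1$, subject only to $M_L'=O(M_L)$ as $z\to0$. Take
\begin{equation}
\xi(z)=\Theta(z)\,w(z)\int_0^zdz'\;\frac{W\,(M_L-M_L')}{p^2}\,,
\label{xi}
\end{equation}
where $\Theta$ is smooth, equals one on that interval and vanishes at large $z$. At the boundary $p\xi\sim z^{2j}$, up to a slowly varying factor, so the bracket does vanish.

The new kernels still come from a vertex of the form (\ref{M}). Indeed, $\chi$ and $\dot\chi$ have no common zero at $z>0$, so any function of $z$ is a combination of them with regular coefficients. By (\ref{kernels}), a change of $M_T$ is then absorbed in $\kappa$ and $c_1$, and a change of $M_L$ in $c_2$ and $c_3$. In the same way these four couplings can compensate any change of $\beta$. Near the boundary $\chi\neq0$, and $\kappa$ and $c_3$ suffice. The choices made at the four distinct intercepts can be interpolated by polynomials in $J$. Within the class (\ref{M}), $F_2$ alone therefore does not determine $\beta$.

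Now start from the best fit of \cite{ACC} and choose $M_L'=\lambda M_L$ near the boundary. Eq.~(\ref{xi}) gives $p\xi\simeq zWM_L/(2j+2)$, and by (\ref{bad}) and (\ref{shift})
\begin{equation}
M_T'\simeq M_T+\frac{j}{j+1}\,M_L\simeq\frac{j\,(j^2+j+1)}{j+1}\,C\chi\,,\qquad
R'\simeq\frac{j^2+2j+2}{j^2+j+1}\;\lambda(1/Q)\,.
\end{equation}
The ratio is now positive and vanishes logarithmically, as in QCD. Near the boundary we also set $c_2=0$ and
\begin{equation}
\beta e^{-2A}\chi=-\frac{z^2M_T'}{(j+1)(j+2)}\,.
\end{equation}
The kernels then approach the quark loop values (\ref{UVkernels}), up to a common slowly varying factor. The resulting model has the same $F_2$ as \cite{ACC} at all 249 data points, and hence the same $\chi^2_{d.o.f}=1.1$. Unlike that model, it has the ultraviolet helicity structure of QCD.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

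We found the complete photon--Pomeron vertex with two derivatives beyond the minimal one, and all the Compton helicity amplitudes that follow from it. This order is enough to reproduce the quark loop exactly. The non-minimal coupling is thus required by the spin of the quarks, and its ultraviolet value is (\ref{value}). Along the leading trajectory, unitarity bounds it by the glueball masses through (\ref{gap}).

We have not lowered the chi squared of \cite{ACC}. The vertex that retains it uses dilaton dependent couplings derived from that fit, and we established its positivity only asymptotically. The matching to QCD is at leading order in $\alpha_s$, and does not fix the vertex in the infrared.

Two numerical studies suggest themselves. One is to fit $F_2$ and $F_L$ with $\beta_0=0$, replacing each $\tilde g_n$ by $-g_n\ell^2\lambda^{4/3}/[(j_n+1)^2+1]$ inside the radial integral. This model obeys the Callan--Gross relation at large $Q^2$ and has five parameters fewer than that of \cite{ACC}. The other is to confront (\ref{hel}) with azimuthal distributions in DVCS and vector meson production, where the double helicity flip isolates $\beta$.

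\end{document}
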